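\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\sub#1{\mathrm{Sub}_{#1}}
\def\sym#1{{\mathfrak S}_{#1}}
\def\bbz{{\mathbb Z}}
\def\bbc{{\mathbb C}}
\def\bbf{{\mathbb F}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Contracting Finite Subset Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how many points are needed to contract all
complexes of a given Lusternik--Schnirelmann category through their
finite subsets. If $X$ has category at most $c$, then the inclusion
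$\sub{k}X\hookrightarrow\sub{n}X$ is null-homotopic for $n\geq (c+1)k$
when $c$ is even, and for $n>(c+1)k$ when $c$ is odd. The $K$-theory of
stunted lens spaces shows that these bounds are optimal for $k=1$ and for
all odd prime powers $k$, and asymptotically optimal in general.
\end{abstract}

\maketitle

\section{Statement of Results}\label{intro}

Let $X$ be a connected CW complex and $n$ a positive integer. The finite
subset space
$$\sub{n}X:=\{S\subset X\ |\ 1\leq |S|\leq n\}$$
of Borsuk and Ulam \cite{borsuk} carries the quotient topology from $X^n$.
These spaces increase with $n$, starting from $\sub{1}X=X$. Their
connectivity tends to infinity \cite{tuffley3,ms}, and their union
$\sub{}X$, the Ran space, is contractible \cite{beilinson,handel}. This
paper is about the rate at which this contraction takes place: for which
$n$ is the inclusion $\sub{k}X\hookrightarrow\sub{n}X$ null-homotopic?

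On homotopy groups there is a bound independent of $X$, since Handel
\cite{handel} shows that $\sub{k}X\hookrightarrow\sub{2k+1}X$ induces
zero on all of them. Kallel and Sjerve \cite{ks} point out that being
null-homotopic is a different matter, and prove that a cogroup $X$
contracts in $\sub{3}X$. F\'elix and Tanr\'e \cite{ft} obtain
null-homotopies in a range governed by the Lusternik--Schnirelmann
category $\cat X$, which we normalize so that spheres have category one.
Lower bounds have been missing. To our knowledge it was not even known
whether there is a single $n$ such that every $X$ contracts in $\sub{n}X$.

Write $N(k,c)$ for the least $n$ such that
$\sub{k}X\hookrightarrow\sub{n}X$ is null-homotopic for every connected
complex with $\cat X\leq c$. We count $1$ as a prime power. Our main
result is

\begin{theorem}\label{main}
Let $c\geq 1$. If $k=1$ or $k$ is a power of an odd prime, then
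$$N(k,c)=\begin{cases}(c+1)k,& c\ \hbox{even}\\
(c+1)k+1,& c\ \hbox{odd.}\end{cases}$$
For arbitrary $k$ the right hand side is an upper bound for $N(k,c)$, and
$(c+1)q$ is a lower bound, where $q$ is the largest prime power not
exceeding $k$.
\end{theorem}

Thus the number of points needed to contract all complexes of category
$c$ is exactly the least odd integer greater than $c$. The formula also
holds when $k$ is a power of $2$ and $c$ is even. By the prime number
theorem $N(k,c)\sim (c+1)k$ as $k\to\infty$, uniformly in $c$.

In \S\ref{contractions} we construct the null-homotopies.

\begin{theorem}\label{upper}
Suppose $\cat X\leq c$. Then $\sub{k}X$ contracts in $\sub{(c+1)k+1}X$.
If $c$ is even, it contracts in $\sub{(c+1)k}X$.
\end{theorem}

The first assertion belongs to the circle of ideas in \cite{handel,ft}
and we claim no novelty for it. The second one has a consequence which we
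discuss in \S\ref{threefold}: every complex of category two contracts in
its three fold subset space. This corrects a statement about the torus in
\cite{ks}. We also show there that $X\hookrightarrow\sub{3}X$ is always
trivial in rational cohomology, so that rational cup products give no
lower bound.

The heart of the paper is the lower bound, proved in
\S\S\ref{powers}--\ref{essential}.

\begin{theorem}\label{lower}
Let $c\geq 1$ and let $q\geq 1$ be a power of a prime $p$. Put $n=(c+1)q$
if $p$ and $c$ are both odd, and $n=(c+1)q-1$ otherwise. There is a
finite, simply connected stunted lens space $X$ with $\cat X\leq c$ for
which $\sub{q}X\hookrightarrow\sub{n}X$ is non-trivial on reduced
$p$-adic $K$-theory.
\end{theorem}

The idea is that $K$-theory sees the classifying space $BG$ of a cyclic
$p$-group as a disconnected object, namely the set $G$ on which
characters are defined. On the finite subsets of a disconnected space
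there are non-constant locally constant functions, such as the one which
records whether a subset meets a given component. We imitate this
function by characters of wreath products, and show that a multiple of it
comes from a class on $\sub{n}(BG)$. After collapsing a large skeleton of
$BG$, the multiple that is needed is known up to a bounded factor. This
is accurate enough to give the exact value of $n$.

The same classes settle the question for $BG$ itself, and give explicit
manifolds which are hard to contract.

\begin{theorem}\label{lens}
(i) Let $G$ be a non-trivial cyclic $p$-group and $q\geq 1$ a power of
$p$. Then $\sub{q}(BG)$ contracts in $\sub{n}(BG)$ if and only if
$n\geq q|G|$.

(ii) If $p>n$ is an odd prime and $s>n(p-1)$, then the standard lens
space $L=S^{2s-1}/(\bbz/p)$ does not contract in $\sub{n}L$.
\end{theorem}

Taking $p$ close to $n$, we get closed manifolds of odd dimension $d$
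which need at least $(1-o(1))\sqrt{d/2}$ points.


\section{Basic Constructions}\label{basic}

We work with compactly generated spaces. The functor $\sub{n}$ preserves
homotopies. Being a finite colimit of finite powers, it also commutes
with geometric realization of simplicial sets. We write $\sym{n}$ for the
symmetric group and $Z_{hH}=EH\times_HZ$ for the Borel construction.

\subsection{Graphs}\label{graphs}
Let $\Theta$ be a finite connected graph. Then $\sub{}\Theta$ has a
standard cell structure (compare \cite{tuffley2}). An open cell is
specified by saying which vertices belong to the subset and how many of
its points lie in the interior of each edge. The dimension of the cell is
the number of points which are not vertices. Each $\sub{n}\Theta$ is a
subcomplex and the union of subsets is a cellular map. The cellular
chains $C_*(\sub{}\Theta)$ therefore form a graded commutative
differential algebra, without unit, in which
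$$C_*(\sub{a}\Theta)\cdot C_*(\sub{b}\Theta)\subset C_*(\sub{a+b}\Theta).$$
For a vertex $v$, let $\sub{m}^v\Theta\subset\sub{m+1}\Theta$ consist of
the subsets with at most $m$ points different from $v$.

\begin{lemma}\label{connect}
The space $\sub{m}^v\Theta$ is $(m-1)$-connected and $\sub{m}\Theta$ is
$(m-2)$-connected.
\end{lemma}

\begin{proof}
Both constructions preserve homotopy equivalences based at $v$, so we may
assume that $v$ is the only vertex. Then $\sub{m}^v\Theta$ is the
$m$-skeleton of the contractible complex $\sub{}\Theta$, and
$\sub{m}\Theta$ is a subcomplex containing the $(m-1)$-skeleton.
\end{proof}

\subsection{Extended Powers}
We next build $\sub{n}Y$ out of finitely many Borel constructions. This
is an instance of S{\l}omi\'nska's subdivision of homotopy colimits
\cite{slominska}, and we include a proof. For a non-empty set
$T=\{n_0<\cdots<n_d\}\subset\{1,\ldots,n\}$, consider the space of diagrams
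$$I_d\twoheadrightarrow\cdots\twoheadrightarrow I_1\twoheadrightarrow I_0
\longrightarrow Y\ \ ,\ \ \ I_i=\{1,\ldots,n_i\},$$
where the last map is arbitrary and the others are onto. Let $D_T(Y)$ be
its Borel construction for the group $\sym{n_0}\times\cdots\times\sym{n_d}$.
Then
\begin{equation}\label{pieces}
D_T(Y)\simeq\coprod\ (Y^{I_0})_{hH}
\end{equation}
with one term for each isomorphism class of chains
$I_d\twoheadrightarrow\cdots\twoheadrightarrow I_0$. Here $H$ is the
automorphism group of the chain. It embeds in $\sym{n_d}$, so its order
divides $n!$. Composing arrows gives maps $D_T(Y)\to D_{T'}(Y)$ for
$T'\subset T$, and taking the image of $I_0$ gives compatible maps
$D_T(Y)\to\sub{n}Y$.

\begin{proposition}\label{decomp}
For a CW complex $Y$, the map $\hocolim_TD_T(Y)\to\sub{n}Y$ is a weak
equivalence.
\end{proposition}

\begin{proof}
Both sides are homotopy functors which commute with geometric
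realization, so it is enough to treat a discrete $Y$. Fix $S\subset Y$
with $|S|=b\leq n$ and let $D_T^S$ be the part of $D_T(Y)$ lying over $S$.
We must show that $\hocolim_TD_T^S$ is contractible. Now $D_T^S$ is empty
unless $T\subset\{b,\ldots,n\}$. So this homotopy colimit is the homotopy
pushout of
$$D^S_{\{b\}}\longleftarrow\hocolim_TD^S_{T\cup\{b\}}\longrightarrow
\hocolim_TD^S_T$$
where $T$ runs over the non-empty subsets of $\{b+1,\ldots,n\}$. A
surjection onto $S$ factors through a set with $b$ elements, uniquely up
to unique isomorphism. Hence each $D^S_{T\cup\{b\}}\to D^S_T$ is an
equivalence, and $D^S_{\{b\}}$ is contractible. The claim follows.
\end{proof}

For $n=2$ this is the familiar description of the symmetric square as the
homotopy pushout of $Y\leftarrow Y\times B\sym{2}\to (Y^2)_{h\sym{2}}$.
In general we obtain, for any cohomology theory $K^*$, a natural
Mayer--Vietoris spectral sequence with $n$ columns
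\begin{equation}\label{ss}
E_1^{d,t}=\prod_{|T|=d+1}K^t(D_T(Y))\ \Longrightarrow\ K^{d+t}(\sub{n}Y)
\ \ ,\ \ \ 0\leq d<n.
\end{equation}
Its edge homomorphism is induced by the projections
$(Y^i)_{h\sym{i}}\to\sub{n}Y$, $1\leq i\leq n$. A family of classes on
these extended powers is a $d_1$-cycle exactly when the following holds.
For each surjection $J\twoheadrightarrow I$ with $|I|<|J|\leq n$ and
automorphism group $H$, the classes indexed by $|I|$ and $|J|$ have the
same pullback to $(Y^I)_{hH}$.


\section{Contractions}\label{contractions}

If $X$ is covered by $m$ open sets which contract in $X$, then each point
comes with up to $m$ paths to the basepoint. We interpolate between these
paths inside the graph that they span.

Fix $m\geq 2$ and put $M=\{1,\ldots,m\}$. For a non-empty $J\subset M$,
let $\Delta_J$ be the simplex with vertex set $J$. Let $\Theta_J$ be the
graph with two vertices $u,v$ and one edge $e_j$ from $u$ to $v$ for each
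$j\in J$. Set
$$Z_J=\begin{cases}\sub{m}\Theta_J,& m\ \hbox{odd}\\
\sub{m}^v\Theta_J,& m\ \hbox{even.}\end{cases}$$

\begin{proposition}\label{theta}
There is a map $\Phi:\Delta_M\times[0,1]\to Z_M$ with $\Phi(-,0)=\{u\}$
and $\Phi(-,1)=\{v\}$ which sends $\Delta_J\times[0,1]$ into $Z_J$ for
every $J$.
\end{proposition}

\begin{proof}
Collapse the two ends of $\Delta_M\times[0,1]$ to points $u$ and $v$. The
quotient $P$ has these two vertices, and one cell $c_J$ of dimension $|J|$
for each non-empty $J=\{j_1<j_2<\cdots\}$. The boundary is
$$\partial c_{\{j\}}=v-u\ \ ,\ \ \
\partial c_J=\sum_\nu(-1)^{\nu-1}c_{J-j_\nu}\ \ \hbox{for}\ |J|\geq 2.$$
We define a cellular map $\Phi$ on $P$ cell by cell, sending the closure
of $c_J$ into $Z_J$. The obstruction on $c_J$ lies in $\pi_{|J|-1}(Z_J)$.
By lemma \ref{connect} these groups all vanish if $m$ is even, and we are
done in that case. If $m$ is odd, they vanish for $J\neq M$. It remains to
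deal with the top cell when $m\geq 3$ is odd.

We first solve the problem on chains. In the algebra $C_*(\sub{}\Theta_M)$
put $\delta=v-u$ and $e_J=e_{j_1}e_{j_2}\cdots$. Then $\partial e_j=\delta$,
and $\partial e_J=\delta\sum(-1)^{\nu-1}e_{J-j_\nu}$ for $|J|\geq 2$.
Since $u^2=u$ and $v^2=v$, we have
$$\delta^3=v-3uv+3uv-u=\delta.$$
It follows that $\phi(u)=u$, $\phi(v)=v$ and
$$\phi(c_J)=\begin{cases}\delta^2e_J,& |J|\ \hbox{odd and}\ |J|<m\\
\delta\, e_J,& |J|\ \hbox{even}\\
e_M,& J=M\end{cases}$$
define a chain map. As $m$ is odd, each of these products has at most $m$
factors from $C_*(\Theta_J)$. Hence $\phi(c_J)\in C_*(Z_J)$.

We now compare $\phi$ with the chain map $\Phi_\#$ on the boundary of $P$.
Put $\beta(u)=\beta(v)=0$. By induction on $|J|\leq m-1$ we look for
chains $\beta(c_J)\in C_{|J|+1}(Z_J)$ with
$$\partial\beta(c_J)=(\phi-\Phi_\#-\beta\partial)(c_J).$$
The right hand side is a cycle of dimension $|J|$ in $Z_J$. If
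$|J|\leq m-2$ it bounds by lemma \ref{connect}. If $|J|=m-1$ its class is
spherical by the Hurewicz theorem, and after altering $\Phi$ inside the
cell $c_J$ by this sphere, it bounds as well. With these choices
$$\Phi_\#(\partial c_M)=\partial(e_M-\beta\partial c_M).$$
So the last obstruction vanishes in $\pi_{m-1}(Z_M)\cong H_{m-1}(Z_M)$.
\end{proof}

\begin{corollary}\label{distance}
Let $f,g:W\to X$ be maps of CW complexes which are homotopic on each of
$m$ open sets covering $W$. Then there is a homotopy $F$ from $f$ to $g$
in $\sub{m+1}X$ such that $F(w,t)$ has at most $m$ points different from
$g(w)$. If $m$ is odd, there is such a homotopy in $\sub{m}X$.
\end{corollary}

\begin{proof}
We may assume $m\geq 2$. Let $U_1,\ldots,U_m$ be the open sets, and let
$\tau:W\to\Delta_M$ be a partition of unity with the closed support of
$\tau_j$ inside $U_j$. Let $J(w)$ be the set of those $j$ for which $w$
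lies in this support. The tracks of $w$ under the given homotopies define
a map $\theta_w:\Theta_{J(w)}\to X$ sending $u$ to $f(w)$ and $v$ to
$g(w)$. Set
$$F(w,t)=\theta_w\big(\Phi(\tau(w),t)\big).$$
All points $w'$ near $w$ satisfy $J(w')\subset J(w)$ and lie in $U_j$ for
$j\in J(w)$. Near $w$ we can therefore use the fixed graph $\Theta_{J(w)}$
in this formula, and $F$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply corollary \ref{distance} with $m=c+1$ to the identity of $X$ and
the constant map at $x_0$. The homotopy
$(S,t)\mapsto\bigcup_{x\in S}F(x,t)$ contracts $\sub{k}X$. It uses at most
$mk$ points different from $x_0$, and at most $mk$ points in all if $m$
is odd.
\end{proof}


\section{Three Point Contractions}\label{threefold}

The first new case of theorem \ref{upper} reads as follows.

\begin{corollary}\label{cattwo}
If $\cat X\leq 2$, then $j:X\hookrightarrow\sub{3}X$ is null-homotopic.
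This applies to all surfaces and to all simply connected complexes of
dimension at most five.
\end{corollary}

{\sc Caveat 1}: Theorem 1.2 of \cite{ks} asserts that $j$ is essential for
the torus $T^2$. The Mayer--Vietoris computation there takes
$H_2(T^2\times T^2)$ to have rank two, and omits the four products of
one dimensional classes. The companion result of \cite{ks}, that
$x\mapsto\{x,x_0\}$ is essential as a map from $T^2$ into the based space
$\sub{3}(T^2,x_0)$, is unaffected. So one of these two embeddings can be
null-homotopic without the other being so.

\vskip 5pt
{\sc Caveat 2}: Large category does not by itself force many points. If
$F$ contracts $X$ in $\sub{n}X$, then $(x,y,t)\mapsto F(x,t)\times\{y\}$
deforms $X\times X'$ into $x_0\times X'$ within $\sub{n}(X\times X')$. The
spaces which contract in their $n$-fold subset space are therefore closed
under finite products. Since $S^1$ contracts in $\sub{3}S^1$ (see
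\cite{lazovskis} for an explicit homotopy), three points suffice for tori
of every dimension. This confirms corollary \ref{cattwo} for $T^2$
directly.

\vskip 5pt
Rational cohomology can in fact never show that $j$ is essential.

\begin{proposition}
Let $X$ be a finite complex and $\bbf$ a field in which the integer $i$
is invertible. Then $j^*:H^i(\sub{3}X;\bbf)\to H^i(X;\bbf)$ is zero.
\end{proposition}

\begin{proof}
Write the pullback to $X^3$ of a class $\xi$ as $\sum f_{a_1a_2a_3}$, with
$f_{a_1a_2a_3}\in H^{a_1}\otimes H^{a_2}\otimes H^{a_3}$. Let
$w_\nu\in H^i(X;\bbf)$ be the restriction of $\sum a_\nu f_{a_1a_2a_3}$ to
the diagonal. By symmetry $w_1=w_2=w_3$. The maps sending $(x,y)$ to
$(x,x,y)$ and to $(x,y,y)$ agree in $\sub{3}X$, so they pull $\xi$ back to
the same class on $X^2$. Multiply each K\"unneth component of this class
by its degree in the first variable, and restrict to the diagonal. The
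two descriptions give $w_1+w_2=w_1$. Hence all $w_\nu$ vanish, and
$i\cdot j^*\xi=w_1+w_2+w_3=0$.
\end{proof}


\section{Stunted Lens Spaces}\label{powers}

From now on $p$ is a prime, $\bbz_p$ is the ring of $p$-adic integers and
$K^*$ is $p$-complete complex $K$-theory. We identify the representation
ring $R(\Gamma)$ of a finite group with its ring of virtual characters.
Elements of $p$-power order are called $p$-elements. We use Atiyah's
completion theorem in the following form.

\begin{theorem}\label{atiyah}\cite{atiyah1,kuhn}
For a finite group $\Gamma$, $K^1(B\Gamma)=0$ and $K^0(B\Gamma)$ is a
finitely generated free $\bbz_p$-module. The map
$R(\Gamma)\otimes\bbz_p\to K^0(B\Gamma)$ is onto, and its kernel consists
of the characters which vanish on all $p$-elements.
\end{theorem}

Let $G$ be a non-trivial cyclic $p$-group with a faithful one dimensional
character $\omega$, and put $x=\omega-1$. Give $BG=S^\infty/G$ its usual
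cell structure with one cell in each dimension, and let $L^d$ be the
$d$-skeleton. For $r\geq 1$ define
$$Y_r=BG/L^{2r-2}\ \ ,\ \ \ A_r=\bbz\oplus x^rR(G)\subset R(G).$$
It is classical that $K^1(L^{2r-2})=0$ and that $K^0(L^{2r-2})$ is the
quotient of $R(G)\otimes\bbz_p$ by $x^r$ (see \cite{atiyah3}, \S2.7).
Hence
$$K^1(Y_r)=0\ \ ,\ \ \ K^0(Y_r)=A_r\otimes\bbz_p\subset K^0(BG).$$
Since $x$ vanishes only at the identity, $A_r\otimes\bbc$ is the space of
all functions on $G$.

Let a finite group $H$ act on a finite set $I$ and write
$G\wr H=G^I\rtimes H$, so that $(BG^I)_{hH}=B(G\wr H)$. Given
$(g,\sigma)\in G\wr H$ and a cycle $O\subset I$ of $\sigma$, we call
$g_O=\prod_{i\in O}g_i$ the \textit{label} of $O$. Two elements of the
coset $G^I\sigma$ are conjugate under $G^I$ if and only if they have the
same labels.

We need a supply of classes on $(Y_r^I)_{hH}$. Let $C\subset H$ be cyclic,
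let $\theta\in R(C)$, and choose $y_O\in A_r$ for each orbit $O$ of $C$ in
$I$. The external power operations \cite{atiyah2,bmms} give a class
$\theta\cdot\bigotimes_Oy_O^{\otimes O}$ on $(Y_r^I)_{hC}$. Its pullback
to $B(G\wr C)$ is given by a virtual character whose value at
$(g,\sigma)$, for $\sigma$ a generator of $C$, is
\begin{equation}\label{value}
\theta(\sigma)\prod_Oy_O(g_O).
\end{equation}
Let $\Lambda_r\subset R(G\wr H)$ be the subgroup spanned by the characters
induced from these, for all $C$, $\theta$ and $y_O$. The transfer for
$C\subset H$ is natural in the space, and on classifying spaces it is
induction. So the class in $K^0(B(G\wr H))$ of any element of $\Lambda_r$
comes from $K^0((Y_r^I)_{hH})$.

\begin{lemma}\label{inject}
We have $K^1((Y_r^I)_{hH})=0$, and the map
$K^0((Y_r^I)_{hH})\to K^0(B(G\wr H))$ is injective.
\end{lemma}

\begin{proof}
A basis $B$ of $K^0(Y_r)$ determines a $p$-adic equivalence of $K$-modules
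$K\wedge (Y_r)_+\to K\wedge B_+$. As $K$ is an $E_\infty$ ring, we can take
the $I$-fold smash power of this map over $K$ and pass to homotopy orbits.
This gives
$$K^*((Y_r^I)_{hH})\cong K^*((B^I)_{hH})=\bigoplus_{b\in B^I/H}K^*(BH_b)$$
where $H_b$ is the stabilizer. By theorem \ref{atiyah} this is zero in odd
degrees, and free of finite rank in degree zero. The rank depends only on
$|B|=|G|$, so it is the same for $Y_r$ as for $Y_1=BG$. It therefore
suffices to show that our map has finite cokernel, and for this that
$\Lambda_r$ spans the complex class functions on $G\wr H$.

Take $\sigma\in H$ and $C=\langle\sigma\rangle$. The indicator function of
$\sigma$ lies in $R(C)\otimes\bbc$, and (\ref{value}) is linear in each
$y_O$. So the characters of $G\wr C$ constructed above span a space which
contains the indicator function of every $G^I$-conjugacy class in
$G^I\sigma$. Inducing it up gives a non-zero multiple of the indicator
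function of the corresponding conjugacy class in $G\wr H$.
\end{proof}

\begin{lemma}\label{artin}
Let $f$ be a class function on $G\wr H$. Suppose that for each partition
$\pi$ of $I$ there is $F_\pi\in\bigotimes_{O\in\pi}A_r$ such that
$f(g,\sigma)=F_\pi((g_O)_{O\in\pi})$ whenever $\pi$ is the set of cycles
of $\sigma$. Then $|H|f\in\Lambda_r$.
\end{lemma}

\begin{proof}
For a cyclic subgroup $C\subset H$, let $\theta_C$ be equal to $|C|$ on
the generators of $C$ and to zero elsewhere. Then $\theta_C\in R(C)$ and
$\sum_C\Ind_C^H\theta_C=|H|$ (\cite{serre}, \S9.4). Hence
$$|H|f=\sum_C\Ind_{G\wr C}^{G\wr H}(\theta_Cf).$$
All generators of $C$ have the same cycles, namely the orbits of $C$. By
hypothesis $\theta_Cf$ is then a sum of characters of the form
$\theta_C\cdot\bigotimes_Oy_O^{\otimes O}$.
\end{proof}

Now consider the spectral sequence (\ref{ss}) for $\sub{n}Y_r$. We will
not compute its higher differentials. It is enough to bound them
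independently of $r$, which can be done by the usual weight argument with
Adams operations.

\begin{proposition}\label{bounded}
There is an integer $\mu>0$, depending only on $G$ and $n$, with the
following property. For every $r$ and every $d_1$-cycle $z\in E_1^{0,0}$,
the element $\mu z$ is the image of a class in $K^0(\sub{n}Y_r)$.
\end{proposition}

\begin{proof}
Let $\ell=1+n!\,|G|$. It is prime to $p$, so $\psi^\ell$ is a stable
operation in $K^*$ and acts on the spectral sequence. For each group $H$
in (\ref{pieces}) the exponent of $G\wr H$ divides $\ell-1$. Thus
$\psi^\ell$ is the identity on $R(G\wr H)$, and by theorem \ref{atiyah}
and lemma \ref{inject} it is the identity on $E_1^{*,0}$. By Bott
periodicity it is multiplication by $\ell^i$ on $E_1^{*,-2i}$. The odd
rows vanish by lemma \ref{inject}. So the only higher differentials
leaving $E^{0,0}$ are
$$d_{2i+1}:E_{2i+1}^{0,0}\longrightarrow E_{2i+1}^{2i+1,-2i}\ \ ,\ \ \
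3\leq 2i+1<n.$$
As $d_{2i+1}$ commutes with $\psi^\ell$, it is annihilated by $\ell^i-1$.
We can take $\mu=\prod_{i=1}^n(\ell^i-1)$.
\end{proof}


\section{Marked Cycles}\label{marked}

Fix a power $q\geq 1$ of $p$, and assume throughout this section that
\begin{equation}\label{range}
q\leq n<q|G|.
\end{equation}
Let $(g,\sigma)$ be a $p$-element of $G\wr\sym{i}$ with $1\leq i\leq n$.
This just means that the length of each cycle of $\sigma$ is a power of
$p$. We say that a cycle $O$ is \textit{marked} if
$$|O|\cdot\ord(g_O)=q|G|.$$
Let $\chi_0$ be the indicator function of the $p$-elements with no marked
cycle, and $\chi_1$ that of the $p$-elements all of whose cycles are
marked. These are class functions on each of the groups $G\wr\sym{i}$. The
next lemma says that they are insensitive to repeating points, as
functions of a finite subset ought to be.

\begin{lemma}\label{compatible}
Let $J\twoheadrightarrow I$ be a surjection with $|J|\leq n$ and
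automorphism group $H$. Then each of $\chi_0$ and $\chi_1$ takes the same
value on the images in $G\wr\sym{I}$ and $G\wr\sym{J}$ of a $p$-element of
$G^I\rtimes H$.
\end{lemma}

\begin{proof}
Each cycle $O'\subset J$ covers a cycle $O\subset I$ with some degree $d$,
a power of $p$, and every cycle in $I$ is covered. We have $|O'|=d|O|$,
and the label of $O'$ is $g_O^d$. If $\ord(g_O)\geq d$, then
$|O'|\ord(g_O^d)=|O|\ord(g_O)$. If $\ord(g_O)<d$, then both of these
numbers are at most $|O'|\leq n$, and by (\ref{range}) neither cycle is
marked. In both cases $O'$ is marked if and only if $O$ is.
\end{proof}

We now estimate the denominators of these functions. Let
$\varphi=|G|(p-1)/p$ be the number of generators of $G$, and take
$$r=\rho\varphi$$
for a positive integer $\rho$. For a power $l\leq n$ of $p$, let
$\epsilon_l$ be the indicator function of the set of elements of order
$q|G|/l$ in $G$. Note that $\epsilon_l=0$ if $l<q$. On $p$-elements we have
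\begin{equation}\label{products}
\chi_0=\prod_O\big(1-\epsilon_{|O|}(g_O)\big)\ \ ,\ \ \
\chi_1=\prod_O\epsilon_{|O|}(g_O).
\end{equation}

\begin{lemma}\label{denominator}
If $q\leq l\leq n$, then $p^{\rho l/q}|G|\,\epsilon_l\in A_r$.
\end{lemma}

\begin{proof}
Put $b=q|G|/l$, so that $1<b\leq |G|$ by (\ref{range}). The function
$\epsilon_l$ is the difference of the indicator functions of two subgroups
of $G$, and hence $|G|\epsilon_l\in R(G)$. On its support the values of
$\omega$ are primitive $b$-th roots of unity. So $R(G)$ acts on the ideal
generated by $|G|\epsilon_l$ through the cyclotomic ring $\bbz[\zeta_b]$,
with $x$ acting as $\zeta_b-1$. This ring has degree $\varphi q/l$, and in
it $p$ is a multiple of $(\zeta_b-1)^{\varphi q/l}$. Therefore
$p^{\rho l/q}|G|\epsilon_l$ lies in $x^{\rho\varphi}R(G)$.
\end{proof}

\begin{proposition}\label{class}
Let $c\geq 1$, and suppose that one of the following holds:
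\begin{itemize}
\item[(a)] $n<(c+1)q$ and $\chi=\chi_0$;
\item[(b)] $n=(c+1)q$, both $p$ and $c$ are odd, and $\chi=\chi_0-\chi_1$.
\end{itemize}
Then there is an integer $\kappa>0$, independent of $\rho$, and a class
$\xi\in K^0(\sub{n}Y_r)$ whose pullback to $B(G\wr\sym{i})$ is given by the
virtual character $\kappa\,p^{c\rho}\chi$ for all $i\leq n$.
\end{proposition}

\begin{proof}
Fix the cycles of $\sigma$, all of $p$-power length, and expand
(\ref{products}). This writes $\chi$ as an integral combination of
monomials $\prod_{O\in\mathcal O}\epsilon_{|O|}(g_O)$, where $\mathcal O$
is a set of cycles. Call $\sum_{O\in\mathcal O}|O|$ the size of the
monomial. In a non-zero monomial each $|O|$ is a multiple of $q$. So the
size is a multiple of $q$, and it is at most $n$.

We claim that only sizes up to $cq$ occur. This is clear in case (a). In
case (b) a larger monomial has size $n$, and so involves all the cycles.
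The integers $|O|/q$ are odd and add up to the even number $c+1$, so the
number of cycles is even. The monomial then has coefficient $+1$ in both
$\chi_0$ and $\chi_1$, and it cancels.

By lemma \ref{denominator}, the function $|G|^np^{c\rho}\chi$ therefore
satisfies the hypothesis of lemma \ref{artin} on each $G\wr\sym{i}$. (We
take $F_\pi=0$ if the size of some block of $\pi$ is not a power of $p$.)
So $n!\,|G|^np^{c\rho}\chi$ is a virtual character which comes from a
class $z_i\in K^0((Y_r^i)_{h\sym{i}})$.

We check that $z=(z_i)$ is a $d_1$-cycle in (\ref{ss}). By lemma
\ref{inject} this can be tested after replacing $Y_r$ by $BG$. By theorem
\ref{atiyah} it is then an identity between character values at
$p$-elements, and that identity is lemma \ref{compatible}. Proposition
\ref{bounded} now provides $\xi$, with $\kappa=\mu\,n!\,|G|^n$.
\end{proof}


\section{Essential Inclusions}\label{essential}

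It remains to see that $\xi$ is non-trivial on the $q$-fold subset space
of a suitable skeleton of $Y_r$. We do this by comparison with an Euler
class, a device familiar from Borsuk--Ulam problems (see for instance
\cite{stolz}).

Let $\gamma\in G\wr\sym{q}$ be an element with a single cycle, labeled by
a generator $g$ of $G$, and let $\Gamma=\langle\gamma\rangle$. Since
$\gamma^q=(g,\ldots,g)$, the group $\Gamma$ has order $q|G|$. The cycle of
$\gamma$ is marked, while the identity has no marked cycle. In the two
cases of proposition \ref{class} we thus have
\begin{equation}\label{nonconstant}
\chi(\gamma)-\chi(1)=-1\ \ \hbox{in case (a)}\ \ ,\ \ \
\chi(\gamma)-\chi(1)=-2\ \ \hbox{in case (b)}.
\end{equation}
In either case this is a $p$-adic unit.

Let $G$ act on $\bbc^s$ through $\omega$, so that $L^{2s-1}=S^{2s-1}/G$.
Then $\Gamma$ acts on $V=(\bbc^s)^q$. The action is free away from the
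origin, because the subgroup of order $p$ acts by non-trivial scalars.
Consider the closed manifold
$$Q=(S^{2s-1})^q/\Gamma.$$
We write $v$ for the valuation on $\overline{\mathbb Q}_p$ with $v(p)=1$.

\begin{lemma}\label{euler}
If $\eta\in R(\Gamma)$ maps to zero in $K^0(Q)$, then
$v(q\,\eta(\gamma))\geq s/\varphi$.
\end{lemma}

\begin{proof}
For a representation $W$ of $\Gamma$ let $e(W)=\sum(-1)^i\Lambda^iW$ be
its Euler class, whose value at $\gamma$ is $\det(1-\gamma|W)$. Cover the
lens space $S(V)/\Gamma$ by two open sets. The first consists of the
orbits of those $(w_1,\ldots,w_q)$ with all $w_i\neq 0$. It deforms onto
a copy of $Q$, so $\eta$ vanishes on it. The second consists of the orbits
for which the norms $|w_i|$ are not all equal. There
$(|w_1|,\ldots,|w_q|)$ is a nowhere zero section of the bundle associated
to the reduced permutation representation $W=\bbc^q/\bbc$, so $e(W)$
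vanishes on it. (If $q=1$ this set is empty and $e(W)=1$.) Hence
$\eta\cdot e(W)$ is zero in
$$K^0(S(V)/\Gamma)=(R(\Gamma)\otimes\bbz_p)/(e(V));$$
see \cite{atiyah3}, \S2.7 for this identification. Evaluate at $\gamma$.
We have $e(W)(\gamma)=q$ and $e(V)(\gamma)=(1-\omega(g))^s$. Since
$\omega(g)$ is a primitive $|G|$-th root of unity,
$v(1-\omega(g))=1/\varphi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose $G$ with $|G|>n$. Then (\ref{range}) holds and proposition
\ref{class} applies. For a large integer $\rho$ put
$$r=\rho\varphi\ \ ,\ \ \ s=(c+1)(r-1)\ \ ,\ \ \
X=L^{2s-1}/L^{2r-2}\subset Y_r.$$
This complex is $(2r-2)$-connected, of dimension $2s-1<(c+1)(2r-1)$. A
$(t-1)$-connected complex of dimension $d$ has category at most $d/t$
\cite{clot}, and so $\cat X\leq c$.

Suppose that $\sub{q}X\hookrightarrow\sub{n}X$ is zero on reduced
$K$-theory. Then $\xi$ restricts to a constant on $\sub{q}X$, and hence
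pulls back to a constant under
$$Q\simeq\big((S^{2s-1})^q\big)_{h\Gamma}\longrightarrow
\big((L^{2s-1})^q\big)_{h\sym{q}}\longrightarrow\sub{q}X
\longrightarrow\sub{n}Y_r.$$
This composite also factors through $B\Gamma\to B(G\wr\sym{q})$. So the
pullback of $\xi$ is the image of $\kappa\,p^{c\rho}\chi|_\Gamma$, and the
constant must be its rank. We can thus apply lemma \ref{euler} to
$\eta=\kappa\,p^{c\rho}(\chi|_\Gamma-\chi(1))$. In view of
(\ref{nonconstant}) it gives
$$v(q\kappa)+c\rho\ \geq\ s/\varphi\ \geq\ (c+1)(\rho-1).$$
Since $\kappa$ does not depend on $\rho$, this is false as soon as
$\rho>v(q\kappa)+c+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are theorem \ref{upper}. If $k=1$ or $k$ is an odd prime
power, theorem \ref{lower} with $q=k$ and $p$ odd gives the matching lower
bounds. For any prime power $q\leq k$, a contraction of $\sub{k}X$
restricts to one of $\sub{q}X$. Hence $N(k,c)\geq N(q,c)\geq(c+1)q$.
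\end{proof}

\begin{remark}
We do not determine $N(k,c)$ exactly in two cases. If $k>1$ is a power of
$2$ and $c$ is odd, our bounds differ by one. If $k$ is not a prime power,
they differ by at most $(c+1)(k-q)+1$, with $q$ as in theorem \ref{main}.
We do not know whether $N(k,c)=N(q,c)$ in this last case.
\end{remark}

\subsection{The Case of Lens Spaces}
We finish with the spaces in which nothing is collapsed. The covering
argument below is analogous to the one used in \cite{kw} for motion
planning with probability measures.

\begin{proof}[Proof of Theorem \ref{lens}]
(i) Taking preimages under the covering $EG\to BG$, and then images,
factors the inclusion as
$$\sub{q}(BG)\longrightarrow\sub{q|G|}(EG)\longrightarrow\sub{q|G|}(BG).$$
The space in the middle is contractible. Conversely let $q\leq n<q|G|$.
Apply case (a) of proposition \ref{class} with $c=n$ and $\rho=1$, and pull
$\xi$ back to $\sub{n}(BG)$. By (\ref{nonconstant}) and theorem
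\ref{atiyah}, this class is not constant on $B\Gamma$. So it is not
constant on $\sub{q}(BG)$.

(ii) Take $G=\bbz/p$ and $q=1$, and consider (\ref{ss}) for $Y=BG$. As
$p>n$, the $p$-elements of each group $G\wr H$ are the elements of $G^I$.
The character of the representation $p^{n-i}\,\bbc[G]^{\otimes i}$ of
$G\wr\sym{i}$ agrees with $p^n\chi_0$ on these elements. By lemma
\ref{compatible} these representations form a $d_1$-cycle.

Let $\ell$ be a primitive root modulo $p$, and let $\alpha$ be the
self-equivalence of $BG$ induced by $g\mapsto g^\ell$. By theorem
\ref{atiyah}, $\psi^\ell$ and $\alpha^*$ agree on $E_1^{*,0}$. So
$\psi^\ell(\alpha^*)^{-1}$ acts on the spectral sequence, and multiplies
the row $-2i$ by $\ell^i$. For $3\leq 2i+1<n$ the number $\ell^i-1$ is a
$p$-adic unit, and so all higher differentials vanish.

It follows that the class $p^{n-1}\bbc[G]$ extends from $BG$ to
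$\sub{n}(BG)$. If $L$ contracts in $\sub{n}L$, then
$\eta=p^{n-1}\bbc[G]-p^n$ vanishes on $Q=L$. Since $\eta(\gamma)=-p^n$,
lemma \ref{euler} gives $n\geq s/(p-1)$, contrary to the hypothesis.
\end{proof}


\end{document}
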